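\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sO}{\mathscr{O}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Trees of diagonals]{Vanishing Theorems for Trees of Diagonals\\
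and the Syzygies of Mixed Adjoint Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a caterpillar tree of diagonals in a power of a nonsingular projective
variety $X$ of dimension $d$, we prove an optimal vanishing theorem for the
adjoint twists of its ideal sheaf. It follows that
$K_X+A_1+\dots+A_{d+1+p}$ has property $N_p$ for arbitrary very ample line
bundles $A_i$, which answers a question of Lozovanu and Smith, and that
$K_X+A_1+\dots+A_{d+2}$ has a Koszul section ring. When the $A_i$ coincide,
these are theorems of Ein--Lazarsfeld and Pareschi. We also show that, for line
bundles that are only ample and globally generated, the vanishing theorem fails
on rational surfaces no matter how its constants are enlarged.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The equations of a projective variety, and the relations among them, are
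governed by the cohomology of ideal sheaves of diagonals in its powers. This
paper proves a vanishing theorem for these sheaves. Its hypothesis is convex in
the polarization, so it applies to adjoint bundles assembled from unrelated very
ample line bundles. We deduce multigraded forms of the basic theorems on
syzygies and Koszul rings of adjoint bundles, and we exhibit an obstruction that
appears once the polarization is allowed to ramify.

Let $X$ be a nonsingular complex projective variety of dimension $d\geq1$, and
let $G$ be a tree with vertex set $V$ and at least one edge. An edge
$e=\{u,v\}$ determines the diagonal $\Delta_e=\{x_u=x_v\}$ in $X^V$, and we
write $\sI_G$ for the ideal sheaf of $\bigcup_e\Delta_e$. The tree is a
\define{caterpillar} if its edges can be ordered so that the edges at each
vertex are consecutive. Stars and paths are examples. Here is the main result.

\begin{theorem}\label{thm:main}
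Let $A_1,\dots,A_r$ be very ample line bundles on $X$, set
$A:=\frac1r(A_1+\dots+A_r)$, and let $G$ be a caterpillar. For each vertex $v$,
let $L_v$ be a line bundle such that $L_v-(d-1+\val(v))A$ is big and nef, where
$\val(v)$ is the valence of $v$. Then
\[
H^i\bigl(X^V,\ \sI_G\otimes\boxtimes_{v\in V}(K_X+L_v)\bigr)=0
\qquad\text{for all $i>0$.}
\]
\end{theorem}

For a single edge, this is the vanishing behind Corollary~1.3 of Lozovanu and
Smith \cite{LS}, which extends Variant~3.2 in \cite{BEL}. Treating the edges one
at a time leads to the coefficient $d\cdot\val(v)$. The content of
Theorem~\ref{thm:main} is that the dimension and the valence can be added rather
than multiplied. By Proposition~\ref{pro:sharp}, the resulting coefficient is
optimal for every dimension and every valence.

The first application is to syzygies. Theorem~1 of Ein and Lazarsfeld \cite{EL}
states that $K_X+(d+1+p)A+N$ has property $N_p$ when $A$ is very ample and $N$
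is nef. Question~5.8 in \cite{LS} asks for a counterpart involving several line
bundles, modelled on either of the two criteria for projective normality in that
paper. Taking $G$ to be a star gives the counterpart of the first criterion.

\begin{corollary}\label{cor:Np}
Let $p\geq0$ and let $A_1,\dots,A_{d+p}$ be very ample. If $L$ is a line bundle
such that $L-A_1-\dots-A_{d+p}$ is big and nef, then $K_X+L$ is globally
generated and has property $N_p$.
\end{corollary}

\noindent
Proposition~\ref{pro:product} is the counterpart of the second, for subvarieties
of products of projective spaces. Thus both forms of the question have a
positive answer. The multigraded criteria of \cite{HSS} and \cite{Dut} involve
the regularity of $\sO_X$, whereas our constants depend only on dimensions. When
all the $A_i$ are equal, we obtain a new proof of the theorem of Ein and
Lazarsfeld but no essential improvement of their bound. Nor do we reach
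arbitrary ample line bundles, for which Mukai's conjectural bound has been
disproved \cite{CP}.

The second application comes from paths. It extends the theorem of Pareschi
\cite{Par} that $K_X+mA$ has a Koszul section ring when $A$ is very ample and
$m\geq d+2$.

\begin{corollary}\label{cor:Koszul}
Let $A_1,\dots,A_{d+1}$ be very ample. If $L$ is a line bundle such that
$L-A_1-\dots-A_{d+1}$ is big and nef, then the section ring of $K_X+L$ is
Koszul.
\end{corollary}

The use of diagonals goes back to Green \cite{Gre} for syzygies and appears in
\cite{IM} for Koszul rings. Multiplier ideals are applied to them in \cite{LPP}
for abelian varieties, and in Section~4 of \cite{BL}, where they give $N_p$ for
$K_X+mA$ with $A$ very ample and $m\geq d(p+1)+1$. From \cite{LS} we borrow the
strategy of showing, one point at a time, that an asymptotic multiplier ideal on
a blow-up is trivial. The new ingredient is the divisor used at each point. It
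is a sum of determinants, each of which vanishes on as many as $d$ diagonals
while being linear in every point involved. Locally, it is a product of minors
of a generic matrix. Such products are familiar from the Frobenius splitting of
determinantal varieties (see \cite{CH} and \cite{Knu}).

The proof uses only that each $A_i$ defines an unramified morphism. Our last
result shows that this condition cannot be traded for a larger coefficient.

\begin{theorem}\label{thm:free}
Let $G$ be the star with ten edges. For every integer $m\geq7$, there are a
nonsingular rational surface $X$ and an ample, globally generated line bundle
$A$ on $X$ such that
\[
H^1\bigl(X^{11},\ \sI_G\otimes(K_X+mA)^{\boxtimes 11}\bigr)\neq0 .
\]
\end{theorem}

\noindent
The main theorem of Bangere and Lacini \cite{BL} asserts that $K_X+mA$ has
property $N_p$ for $m\geq d+1+p$ when $A$ is ample and globally generated. The
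arXiv version of their paper approaches this through the vanishing of the groups
$H^1$ attached to stars, and Theorem~\ref{thm:free} shows that these groups need
not vanish. The statement of their theorem is not contradicted, because $N_p$
involves only the alternating part of each group. We make no use of it.

\section{Notation and conventions}

\begin{itemize}
\item Varieties are defined over $\CC$, and $\NN$ includes $0$. Line bundles and
$\QQ$-divisors are usually written additively. The projections of $X^V$ are
$\pr_v$.
\item An effective $\QQ$-divisor $H$ on a nonsingular variety $W$ is
\define{log canonical} at a point if the pair $(W,H)$ is. This property is
preserved by \'etale pull-backs, by convex combinations, and by products of
pairs. It implies that the multiplier ideal $\sJ((1-\varepsilon)H)$ is trivial
at the point for $0<\varepsilon<1$.
\item For a globally generated line bundle $B$, let $M_B$ be the kernel of
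$H^0(X,B)\otimes\sO_X\to B$, and set $R:=\bigoplus_{q\geq0}H^0(X,qB)$ and
$S:=\Sym H^0(X,B)$.
\item The bundle $B$ has \define{property $N_p$} if $\Tor^S_j(R,\CC)_{j+q}=0$
for $j\leq p$ and $q\geq2$. The ring $R$ is \define{Koszul} if
$\Tor^R_j(\CC,\CC)_h=0$ for $j\neq h$.
\item Rational functions $t_1,\dots,t_d$ on $X$ are \define{coordinates} at a
point if they are regular there and have independent differentials. They need
not vanish at the point.
\item Every tree is given an arbitrary orientation. For a rational function $t$
on $X$ and an edge $e$ from $u$ to $v$, we set $\partial_et:=t(x_v)-t(x_u)$.
\end{itemize}

\section{The main vanishing theorem}

\noindent
We derive Theorem~\ref{thm:main} from a pointwise criterion,
Theorem~\ref{thm:local}. Three lemmas come first: one on the local structure of
the diagonals, and two that produce divisors to which the criterion applies. The
section ends with optimality.

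Let $G$ be any tree with $k\geq1$ edges, and let $\mu\colon Z\to X^V$ be the
blow-up of $\sI_G$. Set $E_e:=\mu^{-1}(\Delta_e)$ and $E:=\sum_eE_e$.

\begin{lemma}\label{lem:coordinates}
Let $z\in X^V$, and let $t_1,\dots,t_d$ be coordinates at every $z_v$.
\begin{enumerate}
\item For each vertex $v$, the rational map
$\psi_v:=\bigl(\pr_v,(\partial_et_a)_{a,e}\bigr)\colon
X^V\dashrightarrow X\times\CC^{dk}$ is \'etale at $z$.
\item We have $\sI_G=\prod_e\sI_{\Delta_e}\cong\bigotimes_e\sI_{\Delta_e}$, and
the complex $\bigotimes_e[\sO_{X^V}\to\sO_{\Delta_e}]$ is a right resolution of
$\sI_G$.
\item The variety $Z$ is nonsingular, each $E_e$ is a prime divisor, and $-E$ is
$\mu$-ample. Moreover, $K_Z=\mu^*K_{X^V}+(d-1)E$ and
$\mathbf{R}\mu_*\sO_Z(-E)=\sI_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $d(k+1)$ functions $t_a(x_u)$ are coordinates at $z$. Each is recovered from
$t_a(x_v)$ and the $\partial_et_a$ by summing along the path from $v$ to $u$.
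This proves (1).

Such coordinates exist for every $z$: take ratios of $d+1$ general sections of a
very ample line bundle. If $z\in\Delta_e$, then $\Delta_e$ is defined near $z$
by $\partial_et_1,\dots,\partial_et_d$. Hence the diagonals through $z$ are
defined by disjoint subsets of one coordinate system. \'Etale locally, the
sheaves and complexes in (2) are therefore external products, and $Z$ is the
product of a nonsingular variety with copies of the blow-up of $\CC^d$ at the
origin. Both (2) and (3) follow from the case of one such blow-up and the
K\"unneth formula.
\end{proof}

Let $\lambda$ be a Young diagram, regarded as a finite set of pairs $(a,j)$ of
positive integers that is closed under decreasing either entry. Here $a$ is the
row and $j$ is the column. A \define{strand} is a nonempty set of the form
$\{(a,j)\in\lambda: j-a=c\}$. The strands partition $\lambda$, and a nonempty
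diagram with $w$ rows and $k$ columns has $w+k-1$ of them. Each strand is the
main diagonal of a square with consecutive rows and consecutive columns. This
square lies in $\lambda$ because its last cell does. Place a variable $y_{a,j}$
in each cell, and let $F_\lambda$ be the product of the determinants of these
squares.

\begin{lemma}\label{lem:minors}
The divisor of $F_\lambda$ is log canonical at every point of $\CC^\lambda$.
\end{lemma}

\begin{proof}
Give $y_{a,j}$ the weight $aj$. By the rearrangement inequality, the product
along the main diagonal is the unique term of largest weight in each
determinant. Thus $\prod_{(a,j)\in\lambda}y_{a,j}$ is the unique term of largest
weight in $F_\lambda$; call its weight $\omega$. The polynomials
\[
F_\tau(y):=\tau^{\omega}F_\lambda\bigl((\tau^{-aj}y_{a,j})\bigr)
\]
form a family over $\tau\in\CC$ with $F_0=\prod y_{a,j}$. This monomial has log
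canonical threshold $1$ at the origin. By lower semicontinuity of the threshold
(Section~9.5.D in \cite{PAG}), so does $F_\tau$ for small $\tau\neq0$, and hence
so does $F_\lambda$. Since $F_\lambda$ is homogeneous, the locus where its
divisor is not log canonical is a closed cone. That cone misses the origin, so
it is empty.
\end{proof}

The third lemma makes these minors global. It is the source of the saving in
Theorem~\ref{thm:main}: a vertex contributes only once to a determinant, however
many of its edges are involved.

\begin{lemma}\label{lem:determinant}
Let $s_0,\dots,s_n$ be sections of a line bundle $P$ on $X$ with $s_0\neq0$, and
set $t_a:=s_a/s_0$. Let $T\subseteq G$ be a subtree with $n$ edges and vertex
set $U$. Then $\det\bigl(s_a(x_v)\bigr)_{0\leq a\leq n,\,v\in U}$ is a section
of $\sum_{v\in U}\pr_v^*P$ that vanishes on $\Delta_e$ for every edge $e$ of
$T$. It equals
\[
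\pm\prod_{v\in U}s_0(x_v)\cdot
\det\bigl(\partial_et_a\bigr)_{1\leq a\leq n,\ e\in T}.
\]
\end{lemma}

\begin{proof}
Two columns agree along $\Delta_e$, which gives the vanishing. For the formula,
divide column $v$ by $s_0(x_v)$ and choose a root of $T$. Starting with the
vertices farthest from the root, subtract from each non-root column the column
of its parent. The first row now has a single nonzero entry, equal to $1$, and
we expand along it.
\end{proof}

We can now state the criterion. The divisor in it may vary with the point, and
it may be arbitrarily singular elsewhere.

\begin{theorem}\label{thm:local}
Let $G$ be a tree and let $\Lambda$ be a line bundle on $X^V$. Suppose that, for
each $z\in X^V$, there is an effective $\QQ$-divisor $H$ on $X^V$ such that
\begin{enumerate}
\item $\mult_{\Delta_e}H\geq d$ for every edge $e$,
\item $H$ is log canonical at $z$, and
\item $\Lambda-H$ is ample.
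\end{enumerate}
Then $H^i\bigl(X^V,\sI_G\otimes(K_{X^V}+\Lambda)\bigr)=0$ for all $i>0$.
\end{theorem}

\begin{proof}
Set $\Theta:=\mu^*\Lambda-dE$. By Lemma~\ref{lem:coordinates}, the group in
question is $H^i(Z,K_Z+\Theta)$. If $\Theta$ is big, then Theorem~11.2.12(ii) in
\cite{PAG} gives $H^i\bigl(Z,(K_Z+\Theta)\otimes\sJ(\|\Theta\|)\bigr)=0$ for
$i>0$. It is therefore enough to show that $\Theta$ is big and that its
asymptotic multiplier ideal is trivial.

Fix $z$ and the corresponding divisor $H$. By (1), the divisor $H':=\mu^*H-dE$
is effective. We have
\[
K_Z+E+H'=\mu^*(K_{X^V}+H),
\]
so (2) implies that $E+H'$, and hence $H'$, is log canonical along
$\mu^{-1}(z)$. For a small rational $\varepsilon>0$, the class
\[
\Theta-(1-\varepsilon)H'
=\mu^*\bigl(\tfrac12(\Lambda-H)+\varepsilon H\bigr)
+\bigl(\tfrac12\mu^*(\Lambda-H)-\varepsilon dE\bigr)
\]
is ample. Indeed, by (3) and the $\mu$-ampleness of $-E$, the first summand is
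nef and the second is ample. Thus $\Theta$ is big. Moreover, for sufficiently
divisible $n$, the base ideal of $|n\Theta|$ contains
$\sO_Z(-n(1-\varepsilon)H')$. It follows that
\[
\sJ(\|\Theta\|)\supseteq\sJ\bigl(\tfrac1n|n\Theta|\bigr)
\supseteq\sJ\bigl((1-\varepsilon)H'\bigr).
\]
The last ideal is trivial along $\mu^{-1}(z)$. As $z$ was arbitrary,
$\sJ(\|\Theta\|)=\sO_Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Order the edges $e_1,\dots,e_k$ so that those at each vertex are consecutive.
Then $e_j$ and $e_{j+1}$ share a vertex. Otherwise no vertex would meet both
$\{e_1,\dots,e_j\}$ and $\{e_{j+1},\dots,e_k\}$, and $G$ would be disconnected.
Hence every interval of edges forms a subtree.

Fix $z\in X^V$ and an index $1\leq i\leq r$. Choose general sections
$s_0,\dots,s_d$ of $A_i$. Then $s_0$ vanishes at none of the $z_v$, and the
ratios $t_a:=s_a/s_0$ are coordinates at all of them. Let $\lambda$ be the
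rectangle with $d$ rows and $k$ columns, and substitute
$y_{a,j}=\partial_{e_j}t_a$. The columns of a strand form an interval of edges.
Applying Lemma~\ref{lem:determinant} to this subtree, to $s_0$, and to the
sections indexed by the rows of the strand, we obtain a global section. It is
nonzero because the $y_{a,j}$ are part of a coordinate system at $z$. Let $H_i$
be the sum, over all strands, of the divisors of these sections. Near $z$, it is
the divisor of $F_\lambda(y)$.

Every column meets $d$ strands, so $\mult_{\Delta_e}H_i\geq d$ for each edge.
The edges at $v$ occupy $\val(v)$ consecutive columns, and together these meet
$d-1+\val(v)$ strands. Hence
\[
H_i\sim\sum_{v\in V}\bigl(d-1+\val(v)\bigr)\pr_v^*A_i .
\]

The class $Q_v:=L_v-(d-1+\val(v))A$ is big and nef. So there is an effective
divisor $D_v$ such that $Q_v-\eta D_v$ is ample for all small rational $\eta>0$
(Example~2.2.19 in \cite{PAG}). Take $\eta$ so small that, in addition, every
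$(k+1)\eta D_v$ is log canonical on $X$, and set
\[
H:=\frac1r\sum_{i=1}^rH_i+\eta\sum_{v\in V}\pr_v^*D_v,
\qquad \Lambda:=\sum_{v\in V}\pr_v^*L_v .
\]
Condition (1) of Theorem~\ref{thm:local} holds. So does (3), because
$\Lambda-H\sim_\QQ\sum_v\pr_v^*(Q_v-\eta D_v)$.

For (2), observe that $H$ is the average, over all pairs $(i,v)$, of the
divisors $H_i+(k+1)\eta\,\pr_v^*D_v$. Near $z$, each of these is the pull-back
of the product of the pairs $\bigl(X,(k+1)\eta D_v\bigr)$ and
$\bigl(\CC^{dk},\operatorname{div}F_\lambda\bigr)$ under the \'etale map
$\psi_v$ formed with the coordinates chosen for $A_i$. By
Lemma~\ref{lem:minors}, each is log canonical at $z$, and so is their average.
\end{proof}

\begin{remark}
The coordinates $t_a$ were not required to separate the points $z_v$. Hence
Theorem~\ref{thm:main} and its two corollaries hold whenever each $A_i$ is
globally generated and defines an unramified morphism.
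\end{remark}

The next result shows that the theorem fails if, at the centre of a star,
``big and nef'' is weakened to ``nef''. In particular, the coefficient
$d-1+\val(v)$ cannot be lowered.

\begin{proposition}\label{pro:sharp}
Let $X=\PP^d$ and let $G$ be the star with $k\geq1$ edges. Take
$L_0=\sO(d-1+k)$ at the centre and $L_v=\sO(d+2)$ at the leaves. Then
$H^1\bigl(X^V,\sI_G\otimes\boxtimes_v(K_X+L_v)\bigr)\neq0$.
\end{proposition}

\begin{proof}
Write $M:=M_{\sO(1)}$ and $W:=H^0(\PP^d,\sO(1))$. By Lemma~\ref{lem:star} below,
the group is $H^1(\PP^d,M^{\otimes k}(k-2))$, and it contains
$H^1(\PP^d,\Sym^k M\,(k-2))$ as a summand. The exact sequence
\[
0\to\Sym^kM\to\Sym^kW\otimes\sO\to\Sym^{k-1}W\otimes\sO(1)\to0
\]
identifies this summand with the cokernel of a map
\[
\Sym^kW\otimes\Sym^{k-2}W\longrightarrow\Sym^{k-1}W\otimes\Sym^{k-1}W .
\]
The cokernel is nonzero since
$\binom{d+k}{d}\binom{d+k-2}{d}<\binom{d+k-1}{d}^2$.
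\end{proof}

\section{Syzygies of adjoint bundles}

\noindent
Here we prove Corollaries~\ref{cor:Np} and~\ref{cor:Koszul}, and then treat
subvarieties of products of projective spaces. We first recall the standard link
between stars and syzygies.

\begin{lemma}\label{lem:star}
Let $B$ be a globally generated line bundle on $X$ with no higher cohomology,
and let $G$ be the star with centre $0$ and $k$ edges. For every line bundle
$B_0$ and every $i$,
\[
H^i\bigl(X^{k+1},\sI_G\otimes(B_0\boxtimes B^{\boxtimes k})\bigr)
\cong H^i\bigl(X,M_B^{\otimes k}\otimes B_0\bigr).
\]
\end{lemma}

\begin{proof}
On $X\times X$, the ideal sequence of the diagonal gives
$\mathbf{R}\pr_{0*}(\sI_\Delta\otimes\pr_1^*B)=M_B$. The variety $X^{k+1}$ is
the $k$-fold fibre product of $\pr_0\colon X\times X\to X$, and $\sI_\Delta$ is
flat over $X$. Lemma~\ref{lem:coordinates}(2) and the relative K\"unneth formula
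show that the derived direct image of the sheaf on the left is
$M_B^{\otimes k}\otimes B_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Np}]
Set $B:=K_X+L$. Since $L$ is big and nef, $B$ has no higher cohomology by the
Kawamata--Viehweg theorem. Let $G$ be a star with $1\leq k\leq p+1$ edges, and
apply Theorem~\ref{thm:main} with $r=d+p$. Every vertex satisfies
$d-1+\val(v)\leq r$, so for every nef line bundle $N$ we have
\begin{equation}\label{eq:star}
H^1\bigl(X^{k+1},\sI_G\otimes((B+N)\boxtimes B^{\boxtimes k})\bigr)=0 .
\end{equation}

Let $\mathscr{Q}$ be the cokernel of $H^0(X,B)\otimes\sO_X\to B$, so that
$\mathscr{Q}=R^1\pr_{0*}(\sI_\Delta\otimes\pr_1^*B)$. Take $k=1$ and $N$
sufficiently ample. By the Leray spectral sequence and Serre vanishing,
\eqref{eq:star} says that $H^0(X,\mathscr{Q}\otimes(B+N))=0$. Hence
$\mathscr{Q}=0$. Thus $B$ is globally generated, and in particular nef.

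Now take $N=(q-2)B$ with $q\geq2$. Lemma~\ref{lem:star} gives
$H^1(X,M_B^{\otimes k}\otimes(q-1)B)=0$, and so the same holds for the summand
$\bigwedge^kM_B$. The group $\Tor_j^S(R,\CC)_{j+q}$ embeds in
$H^1\bigl(X,\bigwedge^{j+1}M_B\otimes(q-1)B\bigr)$ (see Section~1 of
\cite{EL}). It therefore vanishes for $j\leq p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Koszul}]
By Corollary~\ref{cor:Np}, the bundle $B:=K_X+L$ is globally generated. Hence
$qB=K_X+(L+(q-1)B)$ has no higher cohomology for $q\geq1$.

Let $G$ be the path with $h\geq2$ vertices. A set $\Sigma$ of edges divides the
vertices into consecutive connected blocks, of sizes $h_1,\dots,h_j$ with
$j=h-|\Sigma|$. The intersection $\bigcap_{e\in\Sigma}\Delta_e$ is isomorphic to
$X^j$. On it, $B^{\boxtimes h}$ has no higher cohomology, and its space of
sections is $R_{h_1}\otimes\dots\otimes R_{h_j}$. Adding an edge to $\Sigma$
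corresponds to multiplying two adjacent factors.

Thus, after twisting by $B^{\boxtimes h}$, the resolution in
Lemma~\ref{lem:coordinates}(2) has acyclic terms. Its complex of sections is, up
to the choice of signs, the degree $h$ part of the normalized bar complex of
$R$. We obtain
\[
\Tor^R_{h-i}(\CC,\CC)_h\cong H^i\bigl(X^h,\sI_G\otimes B^{\boxtimes h}\bigr).
\]
All valences are at most $2$. Theorem~\ref{thm:main} with $r=d+1$ shows that the
right side vanishes for $i>0$.
\end{proof}

For the second form of the question in \cite{LS}, let $P_1,\dots,P_\ell$ be
globally generated line bundles with associated morphisms $\varphi_i$. Assume
that $(\varphi_1,\dots,\varphi_\ell)$ is a closed embedding, and set
$d_i:=\dim\varphi_i(X)$. The following result carries Proposition~5.3 of
\cite{LS} over to higher syzygies, with ``ample'' in place of ``big and nef''.
Its proof needs Young diagrams that are not rectangles.

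\begin{proposition}\label{pro:product}
Let $L$ be a line bundle such that $L-\sum_{i:\,w_i>0}(w_i+p)P_i$ is ample for
all $w\in\NN^\ell$ with $w_i\leq d_i$ and $\sum_iw_i\leq(p+1)d$. Then $K_X+L$ is
globally generated and has property $N_p$. In particular, this holds if
$L-\sum_i(d_i+p)P_i$ is ample.
\end{proposition}

\begin{proof}
The case $w=0$ shows that $L$ is ample. As in the proof of
Corollary~\ref{cor:Np}, it suffices to establish \eqref{eq:star}. Let $G$ have
centre $0$ and leaves $1,\dots,k$ with $k\leq p+1$, and let $e_j=\{0,j\}$. We
check the conditions of Theorem~\ref{thm:local} at a point $z$, for
$\Lambda=(L+N)\boxtimes L^{\boxtimes k}$.

For a leaf $j$, let $U_{i,j}\subseteq T^*_{z_j}X$ be the image of the
codifferential of $\varphi_i$. These subspaces span $T^*_{z_j}X$, and
$\dim U_{i,j}\leq d_i$. Set
\[
u_{i,j}:=\dim(U_{1,j}+\dots+U_{i,j})-\dim(U_{1,j}+\dots+U_{i-1,j}),
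\qquad w_i:=\max_ju_{i,j}.
\]
Then $\sum_iu_{i,j}=d$, $w_i\leq d_i$, and $\sum_iw_i\leq kd$.

Choose general sections $s_{i,0},\dots,s_{i,w_i}$ of each $P_i$, and put
$t_{i,a}:=s_{i,a}/s_{i,0}$. No $s_{i,0}$ vanishes at any of $z_0,\dots,z_k$. For
each leaf $j$, the $d$ functions $t_{i,a}$ with $1\leq a\leq u_{i,j}$ are
coordinates at $z_j$. Hence $\pr_0$ and the functions $\partial_{e_j}t_{i,a}$
with $1\leq a\leq u_{i,j}$ define a map to $X\times\CC^{dk}$ that is \'etale at
$z$.

For each $i$ separately, order the leaves so that $u_{i,j}$ is nonincreasing.
The functions $\partial_{e_j}t_{i,a}$ then fill a Young diagram $\lambda_i$ with
$w_i$ rows and at most $k$ columns. Every nonempty set of edges of a star is a
subtree, so Lemma~\ref{lem:determinant} assigns a divisor to each strand of each
$\lambda_i$. Let $H$ be the sum of all these divisors.

Near $z$, the divisor $H$ is defined by $\prod_iF_{\lambda_i}$, whose factors
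involve disjoint sets of coordinates. So $H$ is log canonical at $z$ by
Lemma~\ref{lem:minors}. The column of leaf $j$ meets $u_{i,j}$ strands of
$\lambda_i$. Hence $\mult_{\Delta_{e_j}}H\geq d$, and the class of $H$ on factor
$j$ is $\sum_iu_{i,j}P_i$. On the central factor, the coefficient of $P_i$ is
the number of strands of $\lambda_i$. This is zero if $w_i=0$ and at most
$w_i+p$ otherwise. Since $N$ and the $P_i$ are nef, $\Lambda-H$ is ample.
\end{proof}

Two examples compare these results with the theorem for a single polarization.

\begin{example}
Let $X\subseteq(\PP^1)^\ell$ be nonsingular and let $A=\sO_X(1,\dots,1)$. Each
$d_i$ is at most $1$, so $K_X+(p+2)A$ has property $N_p$ by
Proposition~\ref{pro:product}. The coefficient $p+2$ replaces the $d+1+p$ of
\cite{EL} and is independent of the dimension. For
$X=\PP^{n_1}\times\dots\times\PP^{n_\ell}$, the proposition gives $N_p$ for
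$\sO(p,\dots,p)$, as in \cite{HSS}.
\end{example}

\begin{example}
Consider the K3 surface in Example~5.7 of \cite{LS}. Its Picard group has a
basis $H,C$, its nef cone is spanned by $H+2C$ and $H+(2-\sqrt6)C$, and both $H$
and $H+C$ are very ample. For $a\geq1$, Corollary~\ref{cor:Np} shows that
$L=(a+1)H+a(H+C)$ has property $N_{2a-2}$. To deduce this from Theorem~1 of
\cite{EL}, one would need a very ample $A=xH+yC$ with $L-(2a+1)A$ nef. Every
nonzero nef class has positive $H$-coefficient, so this forces $x=1$ and
$a=(2a+1)y$. There is no such integer $y$.
\end{example}

\section{Nonvanishing for globally generated line bundles}

\noindent
This section proves Theorem~\ref{thm:free}. The surface is a triple cover of
$\PP^1\times\PP^1$. The preimage of one ruling is nonreduced, and the syzygy
bundle is very negative on its component of multiplicity one.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
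Fix $b\geq11m$. On the Hirzebruch surface $\mathbb{F}_b$, let $F$ be a fibre,
let $\sigma_0$ be the section with $\sigma_0^2=-b$, and set
$\sigma:=\sigma_0+bF$. Choose a nonsingular section $C_0\in|\sigma+2bF|$, so
that $2\sigma_0+C_0\in|3\sigma|$. A general member of $|3\sigma|$ is
nonsingular, irreducible, and disjoint from $\sigma_0$, and it meets $C_0$
transversally in $9b$ points. Let $X$ be the blow-up of these points, with
exceptional curves $E_1,\dots,E_{9b}$, and let $C\cong\PP^1$ be the strict
transform of $C_0$.

The pencil spanned by our two members of $|3\sigma|$ defines a morphism
$g\colon X\to\PP^1$. Its fibre class is $D=3\sigma-\sum_iE_i$, and $C$ lies in a
fibre $T$. Together with the ruling, $g$ gives a morphism
$f\colon X\to\PP^1\times\PP^1$ of degree $F\cdot D=3$. We have $D\cdot E_i=1$.
Each fibre of $\mathbb{F}_b$ contains at most one of the blown-up points, so $D$
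has degree at least $2$ on its strict transform. Thus $f$ contracts no curve,
and it is finite and flat. The line bundle $A:=F+D=f^*\sO(1,1)$ is therefore
ample and globally generated. From $K_X=-2\sigma+(b-2)F+\sum_iE_i$ we compute
\[
K_X\cdot D=6b-6,\qquad A\cdot D=3,\qquad K_X\cdot C=4b-2,\qquad A\cdot C=1 .
\]

Set $B:=K_X+mA$ and $\sE:=f_*B$, a vector bundle of rank three. By Kodaira
vanishing, $B$ has no higher cohomology and $\sE$ is $0$-regular with respect to
$\sO(1,1)$. Hence $\sE$ is globally generated, and so is $B$. Let $M$ be the
kernel of the surjection $f^*\sE\to B$; it has rank two. The surjection
$H^0(X,B)\otimes\sO_X\to f^*\sE$ induces a surjection $M_B\to M$.

The map $f$ sends $C$ isomorphically onto the line whose preimage is $T$. Since
$D^2=0$, Riemann--Roch gives
\[
\deg f^*\sE|_C=\chi(T,B|_T)-3=B\cdot D-\tfrac12K_X\cdot D-3=3b+3m-6 .
\]
As $B\cdot C=4b+m-2$, we find $\deg(\det M|_C)=2m-4-b$. Now $\det M$ is a
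quotient of $M_B^{\otimes2}$. Hence $\sG:=M_B^{\otimes10}\otimes B$ maps onto a
line bundle on $C$ of degree
\[
5(2m-4-b)+(4b+m-2)=11m-22-b\leq-2 .
\]
This line bundle has nonzero $H^1$. The functor $R^1g_*$ is right exact because
the fibres of $g$ are curves, so $R^1g_*\sG\neq0$.

We claim that $R^1g_*\sG$ is a torsion sheaf. Let $\Gamma$ be a general fibre of
$g$, a nonsingular curve of genus $\gamma=3b-2$. The bundle $B|_\Gamma$ has
degree $n=2\gamma-2+3m>2\gamma$. The restriction
$H^0(X,B)\to H^0(\Gamma,B|_\Gamma)$ is surjective, by Kodaira vanishing for
$B-D=K_X+mF+(m-1)D$. So $M_B|_\Gamma$ is the direct sum of $M_{B|_\Gamma}$ and a
trivial bundle. The syzygy bundle of a line bundle of degree greater than
$2\gamma$ is semistable (Theorem~1.2 in \cite{But}), and here its slope is
$-n/(n-\gamma)>-2$. Tensor products of semistable bundles are semistable, so
$\sG|_\Gamma$ is a direct sum of semistable bundles of slope greater than
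$n-20$. As $m\geq7$, we have $n-20>2\gamma-2$, and therefore
$H^1(\Gamma,\sG|_\Gamma)=0$. This proves the claim.

The Leray spectral sequence now gives a surjection from $H^1(X,\sG)$ onto
$H^0(\PP^1,R^1g_*\sG)\neq0$, and Lemma~\ref{lem:star} completes the proof.
\end{proof}

\begin{remark}
The same computation shows that $M_{K_X+mA}\otimes A^{\otimes c}$ is not nef
when $b>2m+2c-4$. So, on surfaces, there are no constants $m\geq3$ and $c$ that
make this bundle nef for all ample, globally generated $A$.
\end{remark}

The example uses high tensor powers of a quotient of rank two, so it says
nothing against the vanishing for exterior powers. The following remains
unsettled.

\begin{question}
Does Corollary~\ref{cor:Np} hold when the $A_i$ are only ample and globally
generated?
\end{question}

\end{document}
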